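# Butterflies are fractions: a short proof by tabulation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abbad, Mantovani, Metere and Vitale proved that butterflies in a semi-abelian category satisfying "Huq = Smith" form the bicategory of fractions of internal groupoids at the weak equivalences. We give a short direct proof. The span attached to a butterfly has a universal property, and this property yields the universal property of the localization. No calculus of fractions, auxiliary model of the localization or comparison theorem is needed.

## 1. Introduction

A homomorphism of bicategories *inverts* a class $\Sigma$ of 1-cells if it sends them to equivalences. Write $\mathrm{Hom}(\mathcal K,\mathcal A)$ for the bicategory of homomorphisms, pseudonatural transformations and modifications. Let $\mathrm{Hom}_\Sigma(\mathcal K,\mathcal A)$ be its full sub-bicategory on the homomorphisms inverting $\Sigma$.

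A homomorphism $F\colon\mathcal K\to\mathcal B$ is a *bicategory of fractions*, or *localization*, at $\Sigma$ if it inverts $\Sigma$ and
$$F^*\colon \mathrm{Hom}(\mathcal B,\mathcal A)\to \mathrm{Hom}_\Sigma(\mathcal K,\mathcal A)$$
is a biequivalence for every bicategory $\mathcal A$. We use universes and choice as usual, and we compose from right to left.

**Theorem 1** ([AMMV]). *Let $\mathcal C$ be a semi-abelian category satisfying "Huq = Smith", and let $\mathcal B(\mathcal C)$ be the bicategory of crossed modules and butterflies in $\mathcal C$. The canonical homomorphism $\mathcal F\colon \mathrm{Grpd}(\mathcal C)\to\mathcal B(\mathcal C)$ is a localization at the weak equivalences.*

The definitions are recalled in Sections 3 and 4.

### Previous proofs

Butterflies of groups are due to Noohi [No]. The proof of Theorem 1 in [AMMV] has four layers:

1. Pronk's construction of a bicategory of fractions, and its universal property [P].
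2. Pronk's comparison theorem [P, Proposition 24].
3. Vitale's theorem that weak equivalences admit a calculus of fractions [V].
4. The verification of Pronk's conditions for $\mathcal F$, including full faithfulness on 2-cells.

The most economical route I know in the literature is that of Mantovani, Metere and Vitale [MMV]. They replace butterflies by certain profunctors, called fractors, and work in any efficiently regular category. Alternatively, one can use Roberts's localization by anafunctors [R1] and the comparison of anafunctors with bibundles by Meyer and Zhu [MZ].

To my knowledge, these routes all keep the first three layers in some form. Roberts's later elementary treatment of anafunctors [R2] also uses Pronk's comparison theorem, and remarks that a direct proof should be possible. Simpler descriptions of localizations are known given enough projectives [AV] or a fibrant replacement [PW]. Theorem 1 assumes neither.

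### What is new

The new ingredient is Theorem 2, a criterion for localization with a short direct proof. It replaces layers 1–3. It also reduces layer 4 to two facts, Lemmas 3 and 4. In particular, full faithfulness on 2-cells is never checked. The cooperators, the normality arguments and the homological characterization of weak equivalences used in [AMMV] are not needed either.

The other ingredients are known in substance, and I prove them here. Bibundles and their spans are classical [Pra, L, MZ, Me]. The passage from butterflies to profunctors is an idea of [AMMV, MMV]. The notion of tabulator is adapted from double categories [GP]. Theorem 2 is an elementary relative of the recognition of $\infty$-categorical localizations through representable functors [Nu, §2].

Beyond basic facts on exact categories and coherence for bicategories, the only results quoted are (S1)–(S3) in Section 4. We also prove along the way that $\mathcal B(\mathcal C)$ is a bicategory and that $\mathcal F$ is a homomorphism.

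## 2. A criterion for localization

Juxtaposition denotes horizontal composition, and a dot denotes vertical composition. By coherence [G, Chapter 2], we treat bicategories as 2-categories and omit the constraints of *given* homomorphisms from the notation.

For 2-cells $\alpha\colon v\Rightarrow Eu$, $\alpha'\colon w\Rightarrow E'v$ and $\beta\colon E\Rightarrow D$ in any bicategory, put
$$\alpha'*\alpha=(E'\alpha)\cdot\alpha'\colon w\Rightarrow E'Eu,\qquad \beta\triangleright\alpha=(\beta u)\cdot\alpha\colon v\Rightarrow Du .$$
The operation $*$ is associative, $\triangleright$ is an action, and the interchange law gives
$$(\beta'\beta)\triangleright(\alpha'*\alpha)=(\beta'\triangleright\alpha')*(\beta\triangleright\alpha).\tag{1}$$
Whiskering with an equivalence is fully faithful, so we have a cancellation rule.

**(C)** *If $u$ is an equivalence and $\alpha\colon v\Rightarrow Eu$ is invertible, then every invertible 2-cell $v\Rightarrow Du$ equals $\beta\triangleright\alpha$ for a unique $\beta$, and this $\beta$ is invertible.*

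Now let $\mathcal K$ be a 2-category and let $\mathcal B$ be a bicategory with invertible 2-cells. Let $F\colon\mathcal K\to\mathcal B$ be a homomorphism that is the identity on objects.

A *cone* over a 1-cell $E\colon X\to Y$ of $\mathcal B$ is a triple $\Gamma=(u,v,\alpha)$. Here the *legs* $u\colon Z\to X$ and $v\colon Z\to Y$ are 1-cells of $\mathcal K$, and $\alpha\colon Fv\Rightarrow E\,Fu$.

A cone can be *restricted* along $k\colon Z'\to Z$, giving $\Gamma k=(uk,vk,\alpha\,Fk)$. The operations above give a cone $\beta\triangleright\Gamma$. They also give a cone $\Gamma'*\Gamma$ when the pair is *composable*, meaning that the right leg of $\Gamma$ is the left leg of $\Gamma'$. Both operations commute with restriction. There are trivial cones
$$I_u=(u,u,1)\ \text{ over } 1_X,\qquad \langle f\rangle=(1,f,1)\ \text{ over } Ff .$$

A cone $\Gamma_E=(u_E,v_E,\alpha_E)$ over $E$ is a *tabulator* if the following hold.

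- **(T1)** Every cone over $E$ equals $\Gamma_Ek$ for a unique $k$.
- **(T2)** If $\Gamma_Ek=(u,v,\alpha)$ and $\Gamma_Ek'=(u,v',\alpha\cdot F\delta)$ with $\delta\colon v'\Rightarrow v$, then some $\gamma\colon k'\Rightarrow k$ satisfies $u_E\gamma=1$ and $v_E\gamma=\delta$.

**Theorem 2.** *Suppose that $F$ inverts $\Sigma$ and that every 1-cell $E$ of $\mathcal B$ has a tabulator with $u_E\in\Sigma$. Then $F$ is a localization at $\Sigma$.*

*Proof.* We may close $\Sigma$ under identities and composition. Call a cone *good* if its left leg lies in $\Sigma$.

**Step 1: composable cones.** Let $\Gamma=(u,v,\alpha)$ be a good cone over $E$, and let $E'$ be a 1-cell composable with $E$. A cone over $E'\,Fv$ is the same thing as a 1-cell $k$ together with a cone $\Gamma'$ over $E'$ composable with $\Gamma k$. So the tabulator of $E'\,Fv$ gives a composable pair $(\Gamma k,\Gamma')$ with $k\in\Sigma$.

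For $\Gamma=\Gamma_E$, we call this the *universal pair*. Its first cone is good. By (T1), applied twice, every composable pair over $(E,E')$ is a restriction of it. Repeating the construction gives a composable triple over any $(E,E',E'')$ whose first cone is good.

**Step 2: extending a homomorphism.** Let $T\colon\mathcal K\to\mathcal A$ invert $\Sigma$, and put $\bar TX=TX$. Since $Tu_E$ is an equivalence, we can choose a 1-cell $\bar TE$ and an invertible 2-cell $\theta_E\colon Tv_E\Rightarrow\bar TE\,Tu_E$. For any cone $\Gamma=(u,v,\alpha)=\Gamma_Ek$, put
$$\theta(\Gamma)=\theta_E\,Tk\colon\ Tv\Rightarrow \bar TE\,Tu .$$
By uniqueness in (T1), $\theta(\Gamma l)=\theta(\Gamma)\,Tl$ for every $l$.

There are unique invertible 2-cells
$$\bar T\beta\colon\bar TE\Rightarrow\bar TD,\qquad \mu\colon\bar TE'\,\bar TE\Rightarrow\bar T(E'E),\qquad \eta\colon1_{TX}\Rightarrow\bar T1_X$$
satisfying all instances of
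$$\begin{aligned}
\bar T\beta\triangleright\theta(\Gamma)&=\theta(\beta\triangleright\Gamma),\\
\mu\triangleright\bigl(\theta(\Gamma')*\theta(\Gamma)\bigr)&=\theta(\Gamma'*\Gamma),\\
\eta\triangleright1_{Tu}&=\theta(I_u).
\end{aligned}\tag{2}$$
Indeed, each equation has a universal instance: respectively $\Gamma_E$, the universal pair, and $u=1_X$. That instance determines the 2-cell by (C). Every other instance is a restriction of it, and so follows by whiskering.

These data make $\bar T$ a homomorphism. By (C), each axiom can be tested by letting both sides act on the 2-cell in the middle column below. The cones are composable with $\Gamma$ good, as Step 1 allows. The last column follows from (1) and (2).

| Axiom | Acting on | Both sides give |
|---|---|---|
| $\bar T1=1$ | $\theta(\Gamma)$ | $\theta(\Gamma)$ |
| $\bar T\beta_2\cdot\bar T\beta_1=\bar T(\beta_2\cdot\beta_1)$ | $\theta(\Gamma)$ | $\theta((\beta_2\cdot\beta_1)\triangleright\Gamma)$ |
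| $\mu\cdot(\bar T\beta'\,\bar T\beta)=\bar T(\beta'\beta)\cdot\mu$ | $\theta(\Gamma')*\theta(\Gamma)$ | $\theta((\beta'\triangleright\Gamma')*(\beta\triangleright\Gamma))$ |
| $\mu\cdot(\mu1)=\mu\cdot(1\mu)$ | $\theta(\Gamma'')*\theta(\Gamma')*\theta(\Gamma)$ | $\theta(\Gamma''*\Gamma'*\Gamma)$ |
| $\mu\cdot(\eta1)=1$ | $1_{Tv}*\theta(\Gamma)$ | $\theta(\Gamma)$ |
| $\mu\cdot(1\eta)=1$ | $\theta(\Gamma)*1_{Tu}$ | $\theta(\Gamma)$ |

**Step 3: $\bar TF\simeq T$.** Put $\tau_f=\theta\langle f\rangle\colon Tf\Rightarrow\bar TFf$. Display the constraints $\varphi$ of $F$ for a moment. We have $\langle gf\rangle=\varphi\triangleright(\langle g\rangle f*\langle f\rangle)$ and $\langle1\rangle=\varphi\triangleright I_1$. Hence (2) gives
$$\tau_{gf}=\bar T\varphi\cdot\mu\cdot(\tau_g\tau_f),\qquad \tau_1=\bar T\varphi\cdot\eta .$$

For $\delta\colon f'\Rightarrow f$, apply (T2) to the cones $\langle f\rangle$ and $F\delta\triangleright\langle f'\rangle=(1,f',F\delta)$ over $Ff$. Interchanging $\theta_{Ff}$ with the resulting $T\gamma$ gives
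$$\tau_f\cdot T\delta=\theta(F\delta\triangleright\langle f'\rangle)=\bar TF\delta\cdot\tau_{f'} .$$
So the invertible 2-cells $\tau_f$ are natural and respect the constraints. They form an equivalence $\bar TF\simeq T$ whose components at objects are identities.

**Step 4: transformations.** Let $S,S'\colon\mathcal B\to\mathcal A$ be homomorphisms. Let $t\colon SF\to S'F$ be a transformation, with components $t_X$ and $t_f\colon t_Y\,SFf\Rightarrow S'Ff\,t_X$.

Form a bicategory $\mathcal D$ with the same objects as $\mathcal B$. Its 1-cells are the pairs $(E,p)$ with $p\colon t_Y\,SE\Rightarrow S'E\,t_X$ invertible, composed by pasting squares. Its 2-cells $(E,p)\Rightarrow(D,q)$ are the $\beta\colon E\Rightarrow D$ with $q\cdot(t_Y\,S\beta)=(S'\beta\,t_X)\cdot p$. The axioms for $t$ say that $\tilde Ff=(Ff,t_f)$ lifts $F$ to a homomorphism $\mathcal K\to\mathcal D$.

Say that $p$ *fits* a cone $(u,v,\alpha)$ if $\alpha$ is a 2-cell $\tilde Fv\Rightarrow(E,p)\,\tilde Fu$ of $\mathcal D$. Explicitly,
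$$(S'E\,t_u)\cdot(p\,SFu)\cdot(t_Y\,S\alpha)=(S'\alpha\,t_Z)\cdot t_v .$$
Exactly one $p$ fits a good cone, since $SFu$ is then an equivalence. Let $t_E$ be the square that fits $\Gamma_E$. By (T1) and whiskering in $\mathcal D$, it fits every cone over $E$. Hence *any square that fits some good cone over $E$ equals $t_E$*. We apply this four times.

- The square $t_f$ fits $\langle f\rangle$, so it equals $t_{Ff}$.
- The identity square fits $I_{1_X}$, so it equals $t_{1_X}$.
- The pasting of $t_E$ and $t_{E'}$ fits the composite of the universal pair, so it equals $t_{E'E}$.
- Given $\beta\colon E\Rightarrow D$, the unique $q$ making $\beta$ a 2-cell $(E,t_E)\Rightarrow(D,q)$ fits $\beta\triangleright\Gamma_E$, so it equals $t_D$.

Thus the $t_E$ extend $t$ to a transformation $S\to S'$. The extension is unique, because the squares of any extension fit all cones.

**Step 5: modifications.** Let $m\colon t\to t'$ be a modification between transformations $SF\to S'F$. We must show that, for every $E$,
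$$(S'E\,m_X)\cdot t_E=t'_E\cdot(m_Y\,SE).\tag{3}$$
Equation (3) holds for $Fv_E$, and hence for the isomorphic 1-cell $E\,Fu_E$. In the latter equation, substitute (3) for $Fu_E$ and cancel the invertible 2-cell $S'E\,t'_{u_E}$. What remains is (3) for $E$, whiskered with the equivalence $SFu_E$. So (3) holds.

By Steps 4 and 5, $F^*$ is an isomorphism on hom-categories. By Steps 2 and 3, it is surjective on objects up to equivalence. Hence it is a biequivalence. $\square$

## 3. Bibundles satisfy the criterion

In this section $\mathcal C$ is any Barr-exact category. We use generalized elements. To "choose" a preimage under a regular epimorphism means to pass to a cover of the domain of the element.

A groupoid $\mathbb G$ has domain and codomain maps $d,c\colon G_1\to G_0$, and $gg'$ is defined when $dg=cg'$.

A *bibundle* $E\colon\mathbb H\to\mathbb G$ is a span $H_0\xleftarrow{\sigma}E\xrightarrow{\rho}G_0$ with a left action of $\mathbb H$ and a right action of $\mathbb G$ that commute. Think of $e\in E$ as an arrow $\rho e\to\sigma e$. Thus $heg$ is defined when $dh=\sigma e$ and $cg=\rho e$, and then $\sigma(heg)=ch$ and $\rho(heg)=dg$. We require $E$ to be *principal*: $\sigma$ is a regular epimorphism, and whenever $\sigma e=\sigma e'$ there is a unique $g$ with $eg=e'$. We denote this $g$ by $e\backslash e'$.

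A *map of bibundles* $m$ preserves $\sigma$, $\rho$ and both actions. It is always invertible. It is monic, since $me=me'$ forces $e\backslash e'=me\backslash me'=1$. It is a regular epimorphism: given $y$, choose $e$ with $\sigma e=\sigma y$, and then $y=m(e\,(me\backslash y))$.

**Composition.** Given also $E'\colon\mathbb G\to\mathbb K$, let $\mathbb G$ act on $E\times_{\rho,\sigma'}E'$ by
$$(e,e')g=(eg,g^{-1}e').$$
The action is free, so it defines an equivalence relation. By exactness there is an effective, pullback-stable quotient $E\otimes E'$. It inherits $\sigma$, $\rho'$ and the two outer actions.

This quotient is principal. Its map to $H_0$ is a regular epimorphism because $\sigma$ and $\sigma'$ are. For two elements over the same point of $H_0$, choose representatives $e\otimes e_1'$ and $e\otimes e_2'$ with the same $e$. By freeness, $e\otimes e_1'k=e\otimes e_2'$ holds exactly when $k=e_1'\backslash e_2'$.

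We take $E\otimes E'$ as the composite, written $E'E$ in Section 2. The identity of $\mathbb G$ is $G_1$, with $\sigma=c$ and $\rho=d$. The constraints are
$$(e\otimes e')\otimes e''\mapsto e\otimes(e'\otimes e''),\qquad h\otimes e\mapsto he,\qquad e\otimes g\mapsto eg .$$
Naturality and the pentagon hold on representatives, and the triangle axiom is the relation $eg\otimes e'=e\otimes ge'$. This gives a bicategory $\mathrm{Bib}(\mathcal C)$ with invertible 2-cells.

**Functors.** For a functor $f\colon\mathbb H\to\mathbb G$, put
$$\Phi f=\{(x,a)\in H_0\times G_1: fx=ca\},$$
with $\sigma(x,a)=x$, $\rho(x,a)=da$ and $h(x,a)g=(ch,f(h)ag)$. This is a bibundle. For a natural transformation $\delta$, put $\Phi\delta(x,a)=(x,\delta_xa)$.

The constraints $\Phi f\otimes\Phi f'\to\Phi(f'f)$ and $G_1\to\Phi1$ are
$$(x,a)\otimes(y,b)\mapsto(x,f'(a)b),\qquad g\mapsto(cg,g).$$
The first is natural in $f$ by functoriality of $f'$, and natural in $f'$ by naturality of transformations. Both ways of composing three factors send $(x,a)\otimes(y,b)\otimes(z,b')$ to $(x,f''f'(a)\,f''(b)\,b')$. The unit axioms restate the formulas for the actions. So $\Phi\colon\mathrm{Grpd}(\mathcal C)\to\mathrm{Bib}(\mathcal C)$ is a homomorphism.

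A functor $f$ is a *weak equivalence* if it is

- *fully faithful*: each arrow $fx\to fx'$ equals $f(h)$ for a unique $h\colon x\to x'$; and
- *essentially surjective*: $\rho\colon\Phi f\to G_0$ is a regular epimorphism.

**Lemma 3.** *$\Phi$ inverts weak equivalences.*

*Proof.* In $E=\Phi f$, the equation $h(x,a)=(x',a')$ means that $h\colon x\to x'$ and $f(h)=a'a^{-1}$. So if $f$ is a weak equivalence, the left action is principal over $\rho$. Exchanging $\sigma$ with $\rho$, and letting arrows act through their inverses, therefore gives a bibundle $E^*\colon\mathbb G\to\mathbb H$.

The formula $e\otimes e'\mapsto e\backslash e'$ defines a map of bibundles $E^*\otimes E\to G_1$, because
$$(heg^{-1})\backslash(he'g')=g\,(e\backslash e')\,g'.$$
Like every map of bibundles, it is invertible. Symmetrically, $E\otimes E^*\cong H_1$. $\square$

**Lemma 4.** *Every bibundle $E\colon\mathbb H\to\mathbb G$ has a tabulator whose left leg is a weak equivalence.*

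*Proof.* Let $[E]$ be the groupoid with object of objects $E$, whose arrows $e\to e'$ are the pairs $(h,g)$ with $he=e'g$. Composition is componentwise. There are projections $u_E\colon[E]\to\mathbb H$ and $v_E\colon[E]\to\mathbb G$, given on objects by $\sigma$ and $\rho$. Each $h\colon\sigma e\to\sigma e'$ has exactly one partner $g=e'\backslash he$, and $\sigma$ is a regular epimorphism. So $u_E$ is a weak equivalence.

Take functors $u\colon\mathbb Z\to\mathbb H$ and $v\colon\mathbb Z\to\mathbb G$. The map $(z,a)\otimes e\mapsto(z,ae)$ identifies $\Phi u\otimes E$ with $\{(z,e):uz=\sigma e\}$. Its inverse is $(z,e)\mapsto(z,1)\otimes e$.

Since $(z,a)=(z,1)a$ in $\Phi v$, the morphisms $\alpha\colon\Phi v\to\Phi u\otimes E$ preserving $\sigma$, $\rho$ and the right action are exactly those of the form
$$\alpha(z,a)=(z,1)\otimes s(z)a,$$
for a unique $s\colon Z_0\to E$ with $\sigma s(z)=uz$ and $\rho s(z)=vz$. Such an $\alpha$ preserves the left action if and only if
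$$u(j)\,s(z)=s(z')\,v(j)\quad\text{for all } j\colon z\to z'.$$
This says that $z\mapsto s(z)$, $j\mapsto(u(j),v(j))$ is a functor $\mathbb Z\to[E]$. So cones over $E$ correspond bijectively to functors into $[E]$.

Restricting a cone along $k$ replaces $(u,v,s)$ by $(uk,vk,sk)$, because the constraints of $\Phi$ send $(z,1)\otimes(kz,1)$ to $(z,1)$. Hence the cone corresponding to the identity of $[E]$ satisfies (T1).

Finally, $\alpha\cdot\Phi\delta$ corresponds to $s'(z)=s(z)\delta_z$. The arrows $\gamma_z=(1,\delta_z)\colon s'(z)\to s(z)$ are natural because $\delta$ is. This gives (T2). $\square$

## 4. Butterflies are bibundles

Now let $\mathcal C$ be semi-abelian. Write $B\flat X$ for the kernel of $[1,0]\colon B+X\to B$. Write $\chi_E\colon E\flat E\to E$ for conjugation, the restriction of the codiagonal. We use three standard facts.

**(S1)** The kernel and the section of a split epimorphism are jointly epic. The split short five lemma holds. Every regular epimorphism is the cokernel of its kernel. See [BB].

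**(S2)** Let $A\to B$ be a split epimorphism with section $s$ and kernel $k\colon X\to A$. Its *action* $\xi\colon B\flat X\to X$ is defined by $k\xi=\chi_A(s\flat k)$. Morphisms $b\colon B\to E$ and $x\colon X\to E$ extend along $s$ and $k$ to a morphism $A\to E$ if and only if $x\xi=\chi_E(b\flat x)$. This is the universal property of the semidirect product [BJ; J, Theorem 1.3].

**(S3)** A *crossed module* is a morphism $\partial\colon G\to G_0$ with an action $\xi\colon G_0\flat G\to G$ such that $\partial\xi=\chi(1\flat\partial)$ and $\xi(\partial\flat1)=\chi$. A groupoid $\mathbb G$ gives a crossed module $J\mathbb G$, with $G=\ker c$, $\partial=d|_G$ and $\xi$ the action of the split epimorphism $c$. Under "Huq = Smith", $J$ is an equivalence of categories [J, MV].

Fact (S3) is already presupposed by the definition of $\mathcal B(\mathcal C)$. It lets us take the groupoids as the objects of $\mathcal B(\mathcal C)$, which changes that bicategory only by a biequivalence.

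**Definitions** (from [AMMV]). A *butterfly* $J\mathbb H\to J\mathbb G$ is an object $E$ with morphisms
$$\kappa\colon H\to E,\quad \iota\colon G\to E,\quad \sigma\colon E\to H_0,\quad \rho\colon E\to G_0$$
such that $\sigma\kappa=\partial$, $\rho\iota=\partial$, and

- (i) $\rho\kappa=0$;
- (ii) $\iota=\ker\sigma$ and $\sigma=\operatorname{coker}\iota$;
- (iii) $\kappa\,\xi\,(\sigma\flat1)=\chi_E(1\flat\kappa)$;
- (iv) $\iota\,\xi\,(\rho\flat1)=\chi_E(1\flat\iota)$.

A *morphism of butterflies* is a morphism commuting with all four structure maps.

The *composite* of $E$ and $E'$ is the cokernel of $\langle\iota,\kappa'\rangle\colon G\to E\times_{\rho,\sigma'}E'$. Its structure maps are induced by $\langle\kappa,0\rangle$, $\langle0,\iota'\rangle$, $\sigma$ and $\rho'$. The *identity* is $G_1$, with $\kappa g=g^{-1}$, $\iota g=g$, $\sigma=c$ and $\rho=d$.

For a functor $f$, the butterfly $\mathcal Ff$ is the span $\Phi f$ with $\kappa h=(\partial h,f(h)^{-1})$ and $\iota g=(0,g)$. On 2-cells, $\mathcal F\delta=\Phi\delta$.

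**Lemma 5.** *Acting on the element $0\in E$, that is, setting*
$$\kappa(h)=h^{-1}0,\qquad\iota(g)=0g,$$
*gives an isomorphism from the category of bibundles $\mathbb H\to\mathbb G$ to the category of butterflies $J\mathbb H\to J\mathbb G$. It preserves composites and identities, and takes $\Phi$ to $\mathcal F$.*

*Proof.* For any $r\colon X\to G_0$, the projection $X\times_{r,c}G_1\to X$ has section $x\mapsto(x,1)$ and kernel $g\mapsto(0,g)$, for $g\in G$. So (S1) gives the following rule.

$(\ast)$ *An equation in the variables $(x,g)\in X\times_{r,c}G_1$ holds as soon as it holds for $g=1$ and for $x=0$.*

The action of this split epimorphism is $\xi(r\flat1)$. Indeed, the projection to $G_1$ is a morphism of split epimorphisms over $r$ that is the identity on kernels. Note also that the zero of $G_1$ is the identity arrow $1_0$.

*One action.* Fix $\rho\colon E\to G_0$. By (S2) and $(\ast)$, morphisms $(e,g)\mapsto eg$ with $e1=e$ correspond bijectively to morphisms $\iota$ satisfying (iv), through $\iota(g)=0g$. By $(\ast)$, the equation $\rho(eg)=dg$ is equivalent to $\rho\iota=\partial$. Then $(eg)g'=e(gg')$ also holds by $(\ast)$, being trivial for $g'=1$ and for $(e,g)=0$.

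So right actions of $\mathbb G$ on $(E,\rho)$ correspond to morphisms $\iota$ satisfying $\rho\iota=\partial$ and (iv). Inversion turns left actions into right actions. Hence left actions of $\mathbb H$ on $(E,\sigma)$ correspond to morphisms $\kappa$ satisfying $\sigma\kappa=\partial$ and (iii).

*Two actions.* By $(\ast)$, the equation $\rho(he)=\rho e$ is equivalent to (i), and $\sigma(eg)=\sigma e$ is equivalent to $\sigma\iota=0$. Given these, $(he)g=h(eg)$ holds by $(\ast)$, being trivial for $g=1$ and for $(h,e)=0$.

*Principality.* The morphism
$$E\times_{\rho,c}G_1\to E\times_{H_0}E,\qquad(e,g)\mapsto(e,eg),$$
is a morphism of split epimorphisms over $E$. On kernels it is $\iota\colon G\to\ker\sigma$. By the split short five lemma, it is invertible exactly when $\iota$ is a kernel of $\sigma$. In that case $\sigma$ is a regular epimorphism exactly when $\sigma=\operatorname{coker}\iota$. So principality is (ii), and the correspondence is bijective on objects.

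*Morphisms.* By $(\ast)$, a morphism commuting with $\sigma$ and $\rho$ preserves both actions if and only if it commutes with $\kappa$ and $\iota$.

*Composites.* By $(\ast)$, a morphism out of $E\times_{\rho,\sigma'}E'$ is $\mathbb G$-invariant if and only if it kills $(0,0)g=(\iota g,\kappa'g)$ for $g\in G$. So $E\otimes E'$ is the cokernel of $\langle\iota,\kappa'\rangle$, naturally in $E$ and $E'$. Acting on $0\otimes0$ gives $\kappa h\otimes0$ and $0\otimes\iota'k$, as required.

*Identities and functors.* Acting on the zero of $G_1$ gives $g^{-1}$ and $g$. Acting on the zero of $\Phi f$ gives $(\partial h,f(h)^{-1})$ and $(0,g)$. $\square$

Lemma 5 shows in particular that $\mathcal B(\mathcal C)$ is a bicategory and $\mathcal F$ is a homomorphism, with the canonical constraints of Section 3. The constraints of $\mathcal F$ agree with those of [AMMV], which are likewise induced by $(x,a)\otimes e\mapsto(x,ae)$.

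**Proof of Theorem 1.** By Lemmas 3 and 4, the homomorphism $\Phi$ satisfies the hypotheses of Theorem 2. So it is a localization at the weak equivalences. Lemma 5 identifies $\Phi$ with $\mathcal F$. $\square$

## 5. Two by-products

1. The condition "Huq = Smith" was used only in (S3). With Janelidze's definition of crossed module, $J$ is an equivalence in every semi-abelian category [J]. With that definition, Theorem 1 therefore holds without the condition.

2. Theorem 2 also applies when $\mathcal K$ is the ordinary category of groupoids and functors, with only identity 2-cells. Condition (T1) is unchanged and (T2) becomes trivial. Hence $\mathcal B(\mathcal C)$ is also the bicategorical localization of the ordinary category of crossed modules at the weak equivalences.
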